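\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title[Strong Non-Saturation Without Weak Kurepa Trees]
{Strong Non-Saturation Without Weak Kurepa Trees: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krueger and Stejskalov\'{a} proved that any inaccessible cardinal can be turned into
$\omega_2$ by a proper forcing after which there is a strongly non-saturated Aronszajn
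tree but no weak Kurepa tree. We give a short, self-contained proof. Our forcing adds
subtrees to a fixed special Aronszajn tree, and branches are counted in the ground
model, without projections or quotient forcings. The same lemmas yield their two
companion theorems, on the generic Kurepa hypothesis and on indestructible guessing
models.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two subtrees of an Aronszajn tree are \emph{strongly almost disjoint} if finitely many
countable chains cover their intersection. The tree is \emph{strongly non-saturated} if
it has $\omega_2$-many uncountable downwards closed subtrees which are pairwise strongly
almost disjoint. Krueger and Martinez Mendoza \cite{KM} isolated this property and
proved it consistent. It is a strong failure of the saturation property of K\"onig,
Larson, Moore, and Veli\v{c}kovi\'{c} \cite{KLMV}.

Todor\v{c}evi\'{c}'s example of a non-saturated Aronszajn tree is built from a Kurepa
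tree (see \cite{bases}), which raises the question of whether a tree with many branches
must always be present. Answering a question from \cite{KM}, Krueger and
Stejskalov\'{a} showed that even strong non-saturation does not require a weak Kurepa
tree. The purpose of this article is to give a simpler proof of their theorem.

\begin{maintheorem*}[{\cite[Theorem 2]{KS}}]
	For every inaccessible cardinal $\kappa$, some proper forcing poset forces that
	$\kappa = \omega_2$, that there is a strongly non-saturated Aronszajn tree, and that
	there is no weak Kurepa tree.
\end{maintheorem*}

The proof in \cite{KS}, the only earlier one known to us, adds the tree together with
its subtrees. It imports three results from the theory of adequate sets, constructs
projections of a dense part of the forcing onto its initial segments, and shows that the
resulting quotients are Y-proper on a stationary set. We keep its basic idea: conditions
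carry countable sets as side conditions, and a set which contains the indices of two
subtrees bounds the height of their intersection. We make three changes.

First, the tree is not generic. We add subtrees to a special Aronszajn tree of the
ground model, in the manner of Baumgartner's forcing for strongly almost disjoint
subsets of $\omega_1$ (\cite{almostdisjoint}). Secondly, the side conditions are
governed by two axioms, and one lemma amalgamates conditions over both countable and
uncountable structures. These side conditions are a stripped-down form of adequate sets
(\cite{adequate}, \cite{CK1}), and are also related to those of Mitchell
\cite{mitchell} and Neeman \cite{neeman}.

Thirdly, and this is the main saving, we never pass to an intermediate extension. Call
two conditions \emph{twins} if they have the same restriction to a suitable $V_\theta$.
We show that for any name for a branch, there are densely many conditions below which
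twins cannot disagree about the branch. This lets us code the branch by a subset of
$V_\theta$ in the ground model, and there are fewer than $\kappa$ codes. The argument
adapts the familiar proof that a forcing with a c.c.c.\ square adds no cofinal branches
to trees of height $\omega_1$ (see \cite{unger}), and it replaces Silver's factor
analysis (\cite{silver}).

The Main Theorem is proved in Sections 2--6, using only textbook facts. The last two
sections are not needed for it. They show that the same lemmas give the other two
theorems of \cite{KS}, using the outside results which are quoted there for the same
purpose.

\begin{theoremA*}[{\cite[Theorem 1]{KS}}]
	If there is a Mahlo cardinal, then in some generic extension of $L$ there is a
	strongly non-saturated Aronszajn tree, and no c.c.c.\ extension of that model has a
	Kurepa tree.
\end{theoremA*}

\begin{theoremB*}[{\cite[Theorem 3]{KS}}]
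	If $\kappa$ is supercompact, then some generic extension satisfies
	$\kappa = \omega_2$ and \textsf{IGMP} and has a strongly non-saturated Aronszajn
	tree.
\end{theoremB*}

We make no claim about the Y-properness of our forcing or of its quotients.

\bigskip

Our terminology is standard. A \emph{cofinal branch} of a tree is a chain which meets
every level. A \emph{weak Kurepa tree} has height and size $\omega_1$ and more than
$\omega_1$-many cofinal branches. A tree is \emph{special} if it is a countable union of
antichains, so a special Aronszajn tree stays Aronszajn as long as $\omega_1$ is
preserved.

\section{Finitely Generated Subtrees}

This section contains everything we need to know about Aronszajn trees. Fix a special
Aronszajn tree $T \subseteq {}^{<\omega_1}\omega$, closed under initial segments, in
which every node has infinitely many immediate successors and has extensions on all
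higher levels. We write $T_\alpha$ for level $\alpha$, with the obvious meanings for
$T_{<\alpha}$ and $T_{\le\alpha}$. The longest common initial segment of $y$ and $z$ is
their \emph{meet} $y \wedge z$. Note that $x \res \gamma = x$ when
$x \in T_{\le\gamma}$.

By a \emph{model} we mean a countable elementary substructure $M$ of $H(\chi)$ with
$T \in M$, where $\chi$ is a regular cardinal large enough for the objects under
discussion. We let $\delta_M = M \cap \omega_1$, so that $T \cap M = T_{<\delta_M}$.

\begin{definition}
	A set $S \subseteq T$ is \emph{finitely generated} if it is the downward closure of
	a non-empty finite set, whose members we call \emph{generators} of $S$.
\end{definition}

Such a set has finite levels. The union of two finitely generated sets is finitely
generated, and so is their intersection, which is generated by meets of generators. A
finitely generated subset of $T_{<\delta_M}$ belongs to the model $M$.

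\begin{lemma}\label{settle}
	Let $F$ and $S$ be finitely generated and let $\delta < \omega_1$ be a limit
	ordinal. Then for all large enough $\gamma < \delta$ and all
	$x \in S \cap T_{<\delta}$, we have $x \in F$ iff $x \res \gamma \in F$.
\end{lemma}

\begin{proof}
	Consider the finitely many meets of a generator of $F$ with a generator of $S$. Let
	$\gamma < \delta$ exceed the heights of those which lie in $T_{<\delta}$. Suppose
	that $x \in S \cap T_{<\delta}$ has height above $\gamma$ and
	$x \res \gamma \in F$. Choose generators $y \supseteq x \res \gamma$ of $F$ and
	$z \supseteq x$ of $S$. The height of $y \wedge z$ is at least $\gamma$, and hence
	at least $\delta$. So $x \subseteq y$ and $x \in F$. The other cases are trivial.
\end{proof}

The next lemma is a form of the Baumgartner--Malitz--Reinhardt lemma \cite{BMR}, with
the usual ultrafilter proof.

\begin{lemma}\label{split}
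	Let $M$ be a model, and let $Z \in M$ be a set of pairs $(\alpha,F)$ with
	$\alpha < \omega_1$ and $F$ finitely generated. If $(\delta_M,S) \in Z$, then there
	is $(\alpha,F) \in Z \cap M$ such that $F \cap S \subseteq T_{<\alpha}$.
\end{lemma}

\begin{proof}
	Suppose not. Then for every countable $Z_0 \subseteq Z$ there is
	$(\beta,S') \in Z$ such that $\alpha < \beta$ and
	$F \cap S' \cap T_\alpha \ne \emptyset$ for all $(\alpha,F) \in Z_0$. Indeed, by
	elementarity it is enough to check this for $Z_0 \in M$, and then $(\delta_M,S)$ is
	a witness. So there are $(\alpha_i,S_i) \in Z$ for $i < \omega_1$ such that
	$\alpha_i < \alpha_j$ and $S_i \cap S_j \cap T_{\alpha_i} \ne \emptyset$ whenever
	$i < j$. We may assume that for a fixed $n$, each $S_j$ has generators
	$y_j^0,\ldots,y_j^{n-1}$.

	Let $\mathcal U$ be a uniform ultrafilter on $\omega_1$. Since
	$S_i \cap T_{\alpha_i}$ is finite, there are $x_i \in T_{\alpha_i}$ and $k_i < n$
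	with $\{ j : x_i \subseteq y_j^{k_i} \} \in \mathcal U$. If $k_i = k_{i'}$, then
	$x_i$ and $x_{i'}$ have a common extension. So $T$ has an uncountable chain, a
	contradiction.
\end{proof}

\begin{definition}
	A \emph{working part} is a function $w$ from a finite set of ordinals to finitely
	generated subsets of $T$. Let $v \le w$ if $\dom(w) \subseteq \dom(v)$,
	$w(\xi) \subseteq v(\xi)$ for all $\xi \in \dom(w)$, and
	$$
	v(\xi) \cap v(\eta) = w(\xi) \cap w(\eta)
	$$
	for all distinct $\xi, \eta \in \dom(w)$.
\end{definition}

We read $w(\xi)$ as the empty set when $\xi \notin \dom(w)$. Let $w \oplus v$ be the
function $\xi \mapsto w(\xi) \cup v(\xi)$ on $\dom(w) \cup \dom(v)$. Let $S(w)$ be the
finitely generated set consisting of the root and all nodes in the sets $w(\xi)$.

\begin{lemma}\label{working}
	Let $w$ and $v$ be working parts and let $R = \dom(w) \cap \dom(v)$. Assume:
	\begin{enumerate}
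		\item $w(\xi) \cap w(\eta) = v(\xi) \cap v(\eta)$ for all distinct
		$\xi, \eta \in R$;
		\item for all $\xi \in R$ and $x \in S(w) \cap S(v)$, $x \in w(\xi)$ iff
		$x \in v(\xi)$.
	\end{enumerate}
	Then $w \oplus v \le w, v$. In particular, this holds if $w \res R = v \res R$.
\end{lemma}

\begin{proof}
	Let $u = w \oplus v$. By symmetry, it is enough to consider distinct
	$\xi, \eta \in \dom(w)$ and $x \in u(\xi) \cap u(\eta)$, and to show that
	$x \in w(\xi) \cap w(\eta)$. If $x \in S(w)$, this follows from (2). Otherwise
	$x \in v(\xi) \cap v(\eta)$, so $\xi, \eta \in R$ and (1) applies.
\end{proof}

\section{The Forcing}

We now define the forcing and describe its generic object. Fix an inaccessible cardinal
$\kappa$. From now on, models are required to have $\kappa$ as a member. Let $\Lambda$
be the set of ordinals below $\kappa$ of uncountable cofinality. If
$\theta \in \Lambda$, then every countable subset of $V_\theta$ is a member of
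$V_\theta$.

A \emph{marker} is a countable set $N \subseteq V_\kappa$ such that
$\delta_N = N \cap \omega_1$ is a non-zero ordinal. A \emph{cut} of $N$ is a set
$N \cap V_\theta$ with $\theta \in \Lambda$. A marker $N$ has countably many cuts,
including $N$ itself. Each of them is a marker with the same countable ordinals as $N$,
and a cut of a cut of $N$ is a cut of $N$.

\begin{definition}\label{side}
	A \emph{side condition} is a set $s$ which consists of all the cuts of some finitely
	many markers, and which satisfies, for all $K, N \in s$:
	\begin{enumerate}
		\item[(a)] if $\delta_K \le \delta_N$, then $K \cap N$ is a cut of $K$;
		\item[(b)] if $\delta_K < \delta_N$, then $K \cap N \in N$.
	\end{enumerate}
\end{definition}

\begin{definition}
	Let $\p$ consist of all pairs $p = (w_p,s_p)$, where $w_p$ is a working part with
	$\dom(w_p) \subseteq \kappa$, $s_p$ is a side condition, and:
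	\begin{enumerate}
		\item[(c)] $w_p(\xi) \cap w_p(\eta) \subseteq T_{<\delta_N}$ whenever
		$N \in s_p$ and $\xi, \eta \in N \cap \dom(w_p)$ are distinct.
	\end{enumerate}
	Let $q \le p$ if $w_q \le w_p$ and $s_p \subseteq s_q$.
\end{definition}

Clause (c) is the separation requirement of \cite[Definition 6.1]{KS}. Note that
$\p \subseteq V_\kappa$. We write $\dom(p)$ for $\dom(w_p)$ and $p \oplus q$ for
$(w_p \oplus w_q, s_p \cup s_q)$. We say that $p$ and $q$ \emph{amalgamate} if
$p \oplus q$ is a condition which extends both. A model $M$ \emph{appears in} $p$ if
$M \cap V_\kappa \in s_p$.

\begin{lemma}\label{addmodel}
	Let $M$ be a model and $p \in \p \cap M$. Let $p + M$ be obtained by adding all cuts
	of $M \cap V_\kappa$ to $s_p$. Then $p + M$ is a condition which extends $p$.
\end{lemma}

\begin{proof}
	The intersection of two cuts of $M \cap V_\kappa$ is a cut of both. Let $K \in s_p$
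	and $N = M \cap V_\theta$, where $\theta \in \Lambda$. Since $s_p$ is countable,
	$s_p \subseteq M$, so $K \subseteq M$ and $\delta_K < \delta_N$. Hence
	$K \cap N = K \cap V_\theta$ is a cut of $K$, and it belongs to
	$s_p \cap V_\theta \subseteq N$. Clause (c) holds for $N$ because
	$S(w_p) \subseteq T_{<\delta_M}$.
\end{proof}

\begin{lemma}\label{generic}
	Let $G$ be a generic filter on $\p$, and for $\xi < \kappa$ let
	$W_\xi = \bigcup_{p \in G} w_p(\xi)$. Then each $W_\xi$ is downwards closed and
	meets every level of $T$, and $W_\xi \cap W_\eta$ is finitely generated whenever
	$\xi \ne \eta$.
\end{lemma}

\begin{proof}
	Any new index can be added to a condition, with a value consisting of the root
	alone. Given $\xi \in \dom(p)$, choose $x \in T_1 \setminus S(w_p)$ and an extension
	$y$ of $x$ of any prescribed positive height. Adding the initial segments of $y$ to
	$w_p(\xi)$ changes no intersection $w_p(\xi) \cap w_p(\eta)$ with $\eta \ne \xi$, so
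	it gives an extension of $p$. Thus $W_\xi$ meets every level. Finally, if $p \in G$
	and $\xi, \eta \in \dom(p)$ are distinct, then
	$W_\xi \cap W_\eta = w_p(\xi) \cap w_p(\eta)$.
\end{proof}

\section{Amalgamation}

In this section we amalgamate a condition with a reflected copy of itself, first over
$V_\theta$ and then over a model. The side conditions are treated once for both cases.

Call $Q$ a \emph{base} for $p \in \p$ if either $Q = V_\theta$ for some
$\theta \in \Lambda$, or $Q$ is a model which appears in $p$. In the first case we call
every $N \in s_p$ \emph{low}, and in the second case we call $N \in s_p$ \emph{low} if
$\delta_N < \delta_Q$. In both cases, if $N$ is low then $N \cap Q$ is a cut of $N$ and
belongs to $s_p \cap Q$. For models, this is Definition \ref{side}.

Moreover, $s_p \cap Q \in Q$. For $Q = V_\theta$ this holds because $s_p$ is countable.
If $Q$ is a model, then each member of $s_p \cap Q$ is low and is a subset of $Q$. So
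$s_p \cap Q$ is the set of all cuts of the sets $N \cap Q \in Q$, where $N$ ranges over
the low members of a finite set of markers which generates $s_p$.

\begin{definition}
	Let $Q$ be a base for $p$. A condition $q$ \emph{resembles $p$ over $Q$} if
	$$
	s_p \cap Q \subseteq s_q \quad \text{and} \quad
	\dom(q) \cap \bigcup (s_p \cap Q) \ \subseteq \ \dom(p) \cap Q \ \subseteq \ \dom(q).
	$$
\end{definition}

This property of $q$ holds of $p$ itself, and its parameters $s_p \cap Q$ and
$\dom(p) \cap Q$ are members of $Q$.

\begin{lemma}\label{glue}
	Let $Q$ be a base for $p$. Suppose that $q \in \p \cap Q$ resembles $p$ over $Q$ and
	that $w_p \oplus w_q \le w_p, w_q$. Then $p$ and $q$ amalgamate.
\end{lemma}

\begin{proof}
	We check (a) and (b) between $K \in s_q$ and $N \in s_p$. Note that $K \in Q$ and
	$K \subseteq Q$. If $N$ is low, then $N' = N \cap Q$ is a cut of $N$ which lies in
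	$s_q$, and $K \cap N = K \cap N'$. So (a) and (b) for $K$ and $N$, in either order,
	follow from the same clauses for $K$ and $N'$. If $N$ is not low, then $Q$ is a
	model, $\delta_K < \delta_Q \le \delta_N$, and $Q \cap N = Q \cap V_\theta$ for some
	$\theta \in \Lambda$. Then $K \cap N = K \cap V_\theta$ is a cut of $K$, and it
	belongs to $s_q \cap V_\theta \subseteq Q \cap V_\theta \subseteq N$.

	For (c), let $u = w_p \oplus w_q$, let $N \in s_p \cup s_q$, and let
	$\xi, \eta \in N \cap \dom(u)$ be distinct. If $N \in s_q$, then
	$\xi, \eta \in \dom(u) \cap Q = \dom(q)$, and (c) follows from $u \le w_q$. If
	$N \in s_p$ and $\xi, \eta \in \dom(p)$, it follows from $u \le w_p$. In the
	remaining case, $N \in s_p$ and, say, $\xi \in \dom(q) \setminus \dom(p)$. Then
	$\xi \in N \cap Q$, while by resemblance $\xi$ is in no member of $s_p \cap Q$. So
	$N$ is not low, and
	$u(\xi) = w_q(\xi) \subseteq T_{<\delta_Q} \subseteq T_{<\delta_N}$.
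\end{proof}

\begin{definition}
	For $\theta \in \Lambda$ and $p \in \p$, let
	$p|\theta = (w_p \res \theta, s_p \cap V_\theta)$. Conditions $p$ and $p'$ are
	\emph{$\theta$-twins} if $p|\theta = p'|\theta$.
\end{definition}

Since $(p \oplus q)|\theta = (p|\theta) \oplus (q|\theta)$, amalgamating one pair of
$\theta$-twins with another, coordinate by coordinate, gives a pair of $\theta$-twins.

Say that $\theta \in \Lambda$ \emph{reflects} a set $X \subseteq \p$ if
$(V_\theta,\in,X \cap V_\theta) \prec (V_\kappa,\in,X)$. As $\kappa$ is inaccessible,
for any family of fewer than $\kappa$ subsets of $\p$ some $\theta$ reflects them all.

\begin{proposition}\label{big}
	Suppose that $\theta$ reflects $X$ and $p \in X$. Then some $q \in X \cap V_\theta$
	amalgamates with every $\theta$-twin of $p$.
\end{proposition}

\begin{proof}
	There is a condition $q \in X$ which resembles $p$ over $V_\theta$ and satisfies
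	$w_p \res \theta \subseteq w_q$, namely $p$. So there is such a $q$ in $V_\theta$.
	If $p'$ is a $\theta$-twin of $p$, then $q$ resembles $p'$ over $V_\theta$, and
	$w_{p'}$ and $w_q$ agree on their common domain $\dom(p) \cap \theta$. Apply Lemmas
	\ref{working} and \ref{glue}.
\end{proof}

The Main Theorem needs the next proposition only for $n = 1$ and $n = 2$.

\begin{proposition}\label{small}
	Let $M$ be a model, let $0 < n < \omega$, and let $X \in M$ be a subset of $\p^n$.
	Suppose that $\vec p \in X$ and that $M$ appears in each $p_i$. Then there is
	$\vec q \in X \cap M$ such that $p_i$ and $q_i$ amalgamate for all $i < n$.
\end{proposition}

\begin{proof}
	For $\vec q \in \p^n$ let $S(\vec q) = \bigcup_{i < n} S(w_{q_i})$. Let
	$R_i = \dom(p_i) \cap M$. Choose $\gamma < \delta_M$ as in Lemma \ref{settle} for
	$S(\vec p)$, $\delta_M$, and all of the sets $w_{p_i}(\xi)$ with $\xi \in R_i$. The
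	sets $F_{i,\xi} = w_{p_i}(\xi) \cap T_{\le\gamma}$ are finitely generated subsets of
	$T_{<\delta_M}$, so they belong to $M$. By (c), the same is true of
	$w_{p_i}(\xi) \cap w_{p_i}(\eta)$ for distinct $\xi, \eta \in R_i$.

	Let $Z$ be the set of pairs $(\alpha,S(\vec q))$ such that $\alpha < \omega_1$,
	$\vec q \in X$, and for all $i < n$:
	\begin{enumerate}
		\item[(i)] $q_i$ resembles $p_i$ over $M$;
		\item[(ii)] $w_{q_i}(\xi) \cap w_{q_i}(\eta) = w_{p_i}(\xi) \cap w_{p_i}(\eta)$
		for all distinct $\xi, \eta \in R_i$;
		\item[(iii)] for all $\xi \in R_i$ and $x \in S(\vec q) \cap T_{<\alpha}$,
		$x \in w_{q_i}(\xi)$ iff $x \res \gamma \in F_{i,\xi}$.
	\end{enumerate}
	All parameters of this definition are in $M$, so $Z \in M$. Also, $\vec p$ witnesses
	that $(\delta_M,S(\vec p)) \in Z$. By Lemma \ref{split} and elementarity, there are
	$\alpha < \delta_M$ and $\vec q \in X \cap M$ which satisfy (i)--(iii) and
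	$S(\vec p) \cap S(\vec q) \subseteq T_{<\alpha}$.

	Fix $i < n$. By (i), $\dom(p_i) \cap \dom(q_i) = R_i$. For $\xi \in R_i$ and
	$x \in S(\vec p) \cap S(\vec q)$, the choice of $\gamma$ and (iii) give
	$$
	x \in w_{p_i}(\xi) \iff x \res \gamma \in F_{i,\xi} \iff x \in w_{q_i}(\xi).
	$$
	Together with (ii), this is the hypothesis of Lemma \ref{working}. So $p_i$ and
	$q_i$ amalgamate by Lemma \ref{glue}.
\end{proof}

\section{Properness and Collapsing}

The effect of $\p$ on cardinals can now be read off.

\begin{proposition}\label{cardinals}
	The poset $\p$ is proper and $\kappa$-c.c., and it forces that $\kappa = \omega_2$.
\end{proposition}

\begin{proof}
	Let $M$ be a model, $p \in \p \cap M$, and $D \in M$ a dense set. By Proposition
	\ref{small} with $n = 1$, each extension of $p + M$ in $D$ is compatible with a
	member of $D \cap M$. So $p + M$ is $(M,\p)$-generic, and $\p$ is proper.

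	Let $A$ be an antichain and let $\theta$ reflect $A$. By Proposition \ref{big}, each
	member of $A$ is compatible with a member of $A \cap V_\theta$. So
	$A \subseteq V_\theta$ and $|A| < \kappa$.

	Let $G$ be generic and $\mu < \kappa$. Let $\mathcal N$ be the set of
	$N \in \bigcup_{p \in G} s_p$ with $\mu \in N$. By Lemma \ref{addmodel} and
	genericity, the countable sets $N \cap \mu$ for $N \in \mathcal N$ cover $\mu$. If
	$K, N \in \mathcal N$ and $\delta_K = \delta_N$, then $K \cap N$ is a cut of both
	and has $\mu$ as a member, so $K \cap \mu = N \cap \mu$. Hence the cover has at most
	$\omega_1$-many members, and $|\mu| \le \omega_1$ in $V[G]$.
\end{proof}

\section{The Main Theorem}

By Lemma \ref{generic} and Proposition \ref{cardinals}, the proper poset $\p$ forces
that $\kappa = \omega_2$ and that the special Aronszajn tree $T$ is strongly
non-saturated. So the next theorem completes the proof of the Main Theorem.

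\begin{thm}
	The poset $\p$ forces that there is no weak Kurepa tree.
\end{thm}

\begin{proof}
	Suppose that $p^*$ forces that $\dot U$ is a tree of height $\omega_1$ with
	underlying set $\omega_1$, and that $\dot b_\alpha$, for $\alpha < \kappa$, are
	distinct cofinal branches of $\dot U$. Fix $\theta$ which reflects
	$\{ p : p \Vdash x <_{\dot U} y \}$ for all $x, y < \omega_1$. By twins we mean
	$\theta$-twins. Say that a pair of conditions \emph{disagrees} about a statement if
	the first forces it and the second forces its negation. By Proposition \ref{big},
	any twin of a condition which forces $x <_{\dot U} y$ is compatible with a condition
	which forces the same. Therefore:
	\begin{equation}\tag{$*$}
		\text{no pair of twins disagrees about a statement } x <_{\dot U} y.
	\end{equation}

	\textbf{Claim:} For each $\alpha < \kappa$ there is $p_\alpha \le p^*$ such that no
	pair of twins below $p_\alpha$ disagrees about a statement $x \in \dot b_\alpha$.

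	\emph{Proof:} Let $X$ be the set of all pairs of twins which disagree about
	$x \in \dot b_\alpha$ for some $x < \omega_1$. Let $M$ be a model with
	$p^*, X \in M$. Since $\omega_1$ is preserved, the countable set
	$\dot b_\alpha \cap \delta_M$ is forced to lie below some node of $\dot b_\alpha$.
	So there are $p_\alpha \le p^* + M$ and $y < \omega_1$ such that
	$$
	p_\alpha \Vdash \dot b_\alpha \cap \delta_M = \{ x \in \delta_M : x <_{\dot U} y \}.
	$$
	Suppose that $(r_0,r_1) \in X$ and $r_0, r_1 \le p_\alpha$. By Proposition
	\ref{small}, there is $(q_0,q_1) \in X \cap M$ such that $r_i$ and $q_i$ amalgamate
	for $i < 2$. By elementarity, $(q_0,q_1)$ disagrees about $x \in \dot b_\alpha$ for
	some $x \in \delta_M$. Then $(r_0 \oplus q_0, r_1 \oplus q_1)$ is a pair of twins
	below $p_\alpha$ which disagrees about $x \in \dot b_\alpha$, and hence about
	$x <_{\dot U} y$. This contradicts $(*)$ and proves the claim.

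	For each $\alpha < \kappa$, define
	$$
	B_\alpha = \{ (r|\theta, x) : r \le p_\alpha, \ x < \omega_1, \
	r \Vdash x \in \dot b_\alpha \} \subseteq V_\theta.
	$$
	Since $\kappa$ is inaccessible, $B_\alpha$ is the same set for $\kappa$-many
	$\alpha$. So by the $\kappa$-c.c.\ there are $\alpha \ne \beta$ such that
	$B_\alpha = B_\beta$ and $p_\alpha$ and $p_\beta$ are compatible. No cofinal branch
	is a subset of another, so we can fix $r \le p_\alpha, p_\beta$ and $x$ such that
	$r \Vdash x \in \dot b_\alpha \setminus \dot b_\beta$. Then
	$(r|\theta,x) \in B_\alpha = B_\beta$, which means that $r$ has a twin
	$r' \le p_\beta$ forcing $x \in \dot b_\beta$. The pair $(r',r)$ contradicts the
	choice of $p_\beta$.
\end{proof}

\section{A C.C.C. Variant}

In this section we derive Theorem A from the lemmas of Section 2. As in \cite{KS}, the
side conditions are replaced by a function $e : [\omega_2]^2 \to \omega_1$ which is
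\emph{unbounded}: for all $\nu < \omega_1$ and all pairwise disjoint finite sets
$a_i \subseteq \omega_2$ ($i < \omega_1$), there are $i \ne j$ such that
$e(\xi,\eta) \ge \nu$ for all $\xi \in a_i$ and $\eta \in a_j$. Let $\p_e$ be the poset
of working parts $w$ with $\dom(w) \subseteq \omega_2$ such that
$w(\xi) \cap w(\eta) \subseteq T_{\le e(\xi,\eta)}$ for all distinct
$\xi, \eta \in \dom(w)$.

\begin{proposition}
	If $e$ is unbounded, then $\p_e$ is c.c.c.\ and forces that $T$ is strongly
	non-saturated.
\end{proposition}

\begin{proof}
	The proof of Lemma \ref{generic} applies to $\p_e$, so we only check the chain
	condition. Let $w_\alpha \in \p_e$ for $\alpha < \omega_1$. By Lemma \ref{settle}
	and Fodor's lemma, there are $\gamma < \omega_1$ and an uncountable
	$I \subseteq \omega_1$ such that for all $\alpha \in I$,
	$\xi \in \dom(w_\alpha)$, and $x \in S(w_\alpha) \cap T_{<\alpha}$, we have
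	$x \in w_\alpha(\xi)$ iff $x \res \gamma \in w_\alpha(\xi)$. Shrink $I$ so that the
	domains form a $\Delta$-system with root $R$. The sets
	$w_\alpha(\xi) \cap T_{\le\gamma}$ for $\xi \in R$, and
	$w_\alpha(\xi) \cap w_\alpha(\eta)$ for distinct $\xi, \eta \in R$, have countably
	many possible values, so we may assume that they do not depend on $\alpha \in I$. By
	Lemma \ref{working}, $w_\alpha \oplus w_\beta \le w_\alpha, w_\beta$ whenever
	$\alpha, \beta \in I$ are distinct and
	$S(w_\alpha) \cap S(w_\beta) \subseteq T_{<\min(\alpha,\beta)}$.

	Let $Z$ be the set of pairs $(\nu,F)$ for which
	$$
	I(\nu,F) = \{ \alpha \in I \setminus \nu : S(w_\alpha) \cap T_{\le\nu} = F \}
	$$
	is uncountable. Take a model $M$ with $Z \in M$. Since $T_{\le\delta_M}$ is
	countable, $(\delta_M,S) \in Z$ for some $S$. By Lemma \ref{split}, fix
	$(\nu,F) \in Z \cap M$ with $F \cap S \subseteq T_{<\nu}$. Choose
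	$\alpha_i \in I(\nu,F)$ and $\beta_i \in I(\delta_M,S)$ for $i < \omega_1$, all
	distinct. For all $i$ and $j$, $S(w_{\alpha_i}) \cap S(w_{\beta_j})$ misses $T_\nu$
	and so is a subset of $T_{<\nu}$. Apply unboundedness to $\nu$ and the sets
	$(\dom(w_{\alpha_i}) \cup \dom(w_{\beta_i})) \setminus R$. For the resulting
	$i \ne j$, $w_{\alpha_i} \oplus w_{\beta_j}$ is in $\p_e$ and extends $w_{\alpha_i}$
	and $w_{\beta_j}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
	We finish as in \cite[Section 4]{KS}. Let $\kappa$ be Mahlo, and work in an
	extension of $L$ by $\mathrm{Col}(\omega_1,{<}\kappa)$. By Jensen and Schlechta
	\cite[Proposition 1.4]{JS}, no c.c.c.\ extension of this model has a Kurepa tree.
	Since $0^{\#}$ does not exist, Chang's conjecture fails, and by Todor\v{c}evi\'{c}
	\cite{todorcevic} its failure gives an unbounded function $e$. Force with $\p_e$,
	and recall that a two-step iteration of c.c.c.\ posets is c.c.c.
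\end{proof}

\section{Guessing Models}

We close with Theorem B. A pair $W \subseteq W'$ of transitive sets or classes has the
\emph{approximation property} if $W$ contains every bounded set $b \in W'$ of ordinals
of $W$ such that $b \cap a \in W$ for all $a$ which are countable in $W$. A poset has
this property if the ground model and any generic extension by it do. An elementary
substructure of $H(\lambda)$ of size $\omega_1$ with transitive collapse $W$ is a
\emph{guessing model} iff $(W,V)$ has the approximation property
(\cite[Lemma 2.2]{CK2}). The principle \textsf{GMP} says that there are stationarily
many guessing models for every regular $\lambda \ge \omega_2$, and \textsf{IGMP} says
the same of those which remain guessing in all $\omega_1$-preserving generic extensions.

By a \emph{specializing iteration} we mean a finite support iteration of the posets of
finite specializing functions for trees on $\omega_1$ with no uncountable chain. We take
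the conditions of such an iteration of length $\zeta$ to be finite partial functions
from $\zeta \times \omega_1$ to $\omega$, so that the poset is unchanged when it is
recomputed from the same names in an outer model. We use two known results.
\begin{enumerate}
	\item[(F1)] Specializing iterations are c.c.c.\ and have the approximation property
	(\cite{BMR}, \cite{CZ}; see also \cite[Section 1]{CK2}).
	\item[(F2)] If \textsf{GMP} holds and every tree of height and size $\omega_1$
	without a cofinal branch is special, then \textsf{IGMP} holds
	(\cite[Section 4]{CK2} together with \cite[Theorem 1.4]{SCH}).
\end{enumerate}

For the next two results, assume that $\theta < \kappa$ is inaccessible,
$V_\theta \prec V_\kappa$, and $\p_\theta = \p \cap V_\theta$ is a regular suborder of
$\p$. The poset $\p_\theta$ is just $\p$ defined from $\theta$ in place of $\kappa$, so
it is $\theta$-c.c. We write $H$ for its generic filter and $\R$ for the quotient
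$\p / H$. For $0 < n < \omega$, let $\p^{(n)}$ be the suborder of $\p^n$ consisting of
the tuples of pairwise $\theta$-twins.

Let $M$ be a model with $\theta \in M$. By Proposition \ref{small}, a member of
$\p^{(n)}$ is $(M,\p^{(n)})$-generic if $M$ appears in all of its entries. For
$\vec p \in \p^{(n)} \cap M$, the tuple $\vec p + M = \langle p_i + M : i < n \rangle$
is of this kind. So $\p^{(n)}$ is proper.

\begin{lemma}\label{powers}
	The poset $\p^{(n)}$ is forcing equivalent to $\p_\theta * \dot\R^n$.
\end{lemma}

\begin{proof}
	Map $\vec p \in \p^{(n)}$ to the Boolean value of the statement that $\vec p$ is in
	the generic filter on $\R^n$. This map preserves order, and we show that it is a
	dense embedding.

	To see that the value is non-zero, let $A_i$ be a maximal antichain among the
	conditions of $\p_\theta$ which force $p_i \in \dot\R$. Let $X_i$ be the open set of
	conditions in $\p$ which force that the generic filter meets $A_i$. Then
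	$p_i \in X_i$. Since $X_i$ is definable in $V_\kappa$ from $T, A_i \in V_\theta$, it
	is reflected by $\theta$. For $i = 0,\ldots,n-1$ in turn, use Proposition \ref{big}
	to amalgamate all entries of the current tuple with a single member of $X_i$. The
	entries of the final tuple lie in every $X_i$. So some generic filter on $\p_\theta$
	meets every $A_i$, as required.

	Now suppose that $r \in \p_\theta$ forces $\vec t \in \dot\R^n$. Then $r$ forces
	$t_i|\theta \in \dot H$, so after extending $r$ we have $r \le t_i|\theta$ for all
	$i < n$. Compatible conditions always amalgamate, since the subtrees and markers of
	their $\oplus$ are included in those of any common extension. Hence
	$\langle t_i \oplus r : i < n \rangle$ extends $\vec t$, and all of its entries
	restrict to $r$. It follows that the map has dense range and preserves
	incompatibility.
\end{proof}

\begin{proposition}\label{approx}
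	Let $\dot\q$ be a $\p_\theta$-name for a specializing iteration of length $\zeta$.
	Then $\p_\theta * \dot\q$ forces that $\dot\R^n$ has the approximation property for
	all $0 < n < \omega$.
\end{proposition}

\begin{proof}
	We use induction on $\zeta$, and write $J$ for the generic filter on $\q$. A poset
	with the approximation property adds no uncountable chain to a tree which has none.
	So by the inductive hypothesis and the product lemma, $\q$ is still a specializing
	iteration after forcing over $V[H]$ with $\R^{2n}$. In particular, it is c.c.c.\
	there.

	Using Lemma \ref{powers}, suppose that $(\vec p,\dot l) \in \p^{(n)} * \dot\q$
	forces that $\dot b$ is a counterexample to the approximation property over
	$V[H][J]$. Let $M$ be a model containing all of these objects, and take $H$ and $J$
	from a generic filter containing $(\vec p + M,\dot l)$. In $V[H][J]$, choose
	$\vec t \le \vec p + M$ in $\R^n$ which decides $\dot b \cap M$. Force over
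	$V[H][J]$ with $\R^n \times \R^n$ below $(\vec t,\vec t)$. This gives two
	interpretations $b_0$ and $b_1$ of $\dot b$ which agree on $M$. Neither is in
	$V[H][J]$, so by mutual genericity $b_0 \ne b_1$.

	The whole extension is an extension of $V$ by $\p^{(2n)} * \dot\q$. Its generic
	filter contains the $(M,\p^{(2n)})$-generic condition $(\vec p + M,\vec p + M)$, and
	the second step is c.c.c. So every name in $M$ for an ordinal is interpreted as a
	member of $M$. In particular, the least ordinal on which $b_0$ and $b_1$ differ is
	in $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
	Let $\kappa$ be supercompact and let $G$ be generic on $\p$. In $V[G]$ we have
	$2^{\omega_1} = \omega_2 = \kappa$. So by the usual bookkeeping there is a
	specializing iteration $\q$ of length $\kappa$ after which all trees on $\omega_1$
	with no uncountable chain are special. Let $J$ be generic on $\q$. The tree $T$ is
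	still strongly non-saturated in $V[G][J]$, and by (F2) it remains to verify
	\textsf{GMP} there.

	Let $\lambda \ge \kappa$ be regular and $\mathcal H = H(\lambda)^{V[G][J]}$. In $V$,
	let $j : V \to W$ witness that $\kappa$ is $2^\lambda$-supercompact. Then
	$V_\kappa \prec j(V_\kappa)$, and $\p = j(\p) \cap V_\kappa$ is a regular suborder
	of $j(\p)$ because $\p$ is $\kappa$-c.c. So Proposition \ref{approx} applies in $W$,
	with $\kappa$ and $j(\kappa)$ in place of $\theta$ and $\kappa$. In a further
	generic extension, lift $j$ to $j : V[G] \to W[G^*]$. This map fixes the proper
	initial segments of $\q$, so $\q$ is an initial segment of $j(\q)$, and we can lift
	again to $j : V[G][J] \to W[G^*][J^*]$. Consider the models
	$$
	W[G][J] \ \subseteq \ W[G^*][J] \ \subseteq \ W[G^*][J^*].
	$$
	The first pair has the approximation property by Proposition \ref{approx}, and the
	second has it by (F1). By properness, every countable set of ordinals in these
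	models is covered by one in $W$. So the outer pair has the approximation property as
	well.

	The set $j[\mathcal H]$ belongs to $W[G^*][J^*]$, has size $\omega_1$ there, and has
	transitive collapse $\mathcal H = H(\lambda)^{W[G][J]}$. Hence it is a guessing
	model there. It includes $\omega_1$ and is closed under $j(f)$ for every
	$f : \mathcal H^{<\omega} \to \mathcal H$ in $V[G][J]$. By the elementarity of $j$,
	in $V[G][J]$ the guessing models are stationary in $[\mathcal H]^{\omega_1}$.
\end{proof}

\end{document}
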